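\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\surf}{(\Sigma,\MM)}
\newcommand{\flip}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Jac}{\mathcal{P}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Se}{\mathbb{S}_2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Derived invariants for surface cut algebras: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

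\begin{abstract}
Amiot, Labardini-Fragoso and Plamondon characterized derived equivalence between the cut algebras of a punctured surface with boundary in terms of the degrees of closed curves. We give a short proof of their theorem. On the algebraic side, an open orbit argument shows that the graded quiver alone determines the graded Jacobian algebra. On the topological side, one triangulation is rebuilt from its quiver, starting at a double arrow. No mutation of a potential is computed, and the classification of block decompositions is not used.

We also show that the original statement fails for two cuts of the twice-punctured monogon, and in no other case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the derived classification of the algebras of global dimension at most $2$ that are cut out of the Jacobian algebra of a triangulated surface with boundary.

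An ideal triangulation $\tau$ of a marked surface $\surf$ has a quiver $Q(\tau)$ \cite{FST} and a potential $S(\tau)$ \cite{LF1}. Suppose that all punctures have valency $\geq2$. An \emph{admissible cut} is a map $d:Q(\tau)_1\to\{0,1\}$ which gives degree $1$ to each term of $S(\tau)$ and vanishes on the arrows lying in no term. The degree zero part $\Lambda(\tau,d)$ of the Jacobian algebra is a \emph{surface cut algebra} when its global dimension is at most $2$. These algebras first appeared, without punctures, in \cite{DRS}. A closed curve $\gamma$ in $\Sigma\setminus\MM$ runs along arrows of the quiver, and the signed sum of their degrees is written $d(\overline{\gamma}^\tau)$.

The following is the main theorem of Amiot, Labardini-Fragoso and Plamondon \cite[Theorem 5.3]{ALP}, with one correction. Call $(\tau,d)$ \emph{exceptional} if $\surf$ is the twice-punctured monogon and two arrows have degree $1$. Up to homeomorphism there are two such pairs.

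\begin{theorem}[Theorem \ref{thm:main}]
Let $\Lambda=\Lambda(\tau,d)$ and $\Lambda'=\Lambda(\tau',d')$ be surface cut algebras of a marked surface $\surf$ with non-empty boundary. Unless exactly one of $(\tau,d)$ and $(\tau',d')$ is exceptional, these two conditions are equivalent:
\begin{enumerate}
\item the triangulated categories $\Db(\Lambda)$ and $\Db(\Lambda')$ are equivalent;
\item some orientation preserving homeomorphism $\Phi$ of $\surf$ satisfies $d(\overline{\gamma}^\tau)=d'(\overline{\Phi(\gamma)}^{\tau'})$ for all closed curves $\gamma$.
\end{enumerate}
If exactly one of the pairs is exceptional, then (2) is true and (1) is false.
\end{theorem}

The arXiv version of \cite{ALP}, to which we refer throughout, makes no exception. Surfaces without punctures had been treated by Amiot and Grimeland \cite{AG}, after work of David-Roesler \cite{DR} in genus zero. Our proof includes them.

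As in \cite{AG,ALP}, derived equivalence is translated into graded mutation by means of \cite{AO}. Three parts of the proof in \cite{ALP} are then replaced.

First, \cite[Section 4]{ALP} shows that flips of tagged triangulations give graded right equivalences of potentials. This requires going back through the case analysis of \cite{LF1} and the limit construction of \cite{LF4}, checking that each substitution is homogeneous. We use instead that all rigid Jacobi-finite potentials of degree $1$ on a graded quiver have the same graded Jacobian algebra (Proposition \ref{prop:unique}). After that, only quivers need to be mutated.

Second, the homeomorphism in \cite{ALP} comes, as in \cite{BS}, from Gu's classification of the quivers with several block decompositions \cite{Gu}, and some small surfaces need \cite{AO2}. We construct it directly (Proposition \ref{prop:rebuild}). A double arrow identifies one triangle, and each triangle identifies its neighbours.

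Third, we put degrees on the corners of an arbitrary ideal triangulation, self-folded triangles included. This removes the tagged triangulations, the lemma on changing tags, and the theorem from \cite{LF2} on flips among valency $\geq2$-triangulations.

Apart from generalities on flips \cite{FST}, potentials \cite{DWZ} and cluster categories \cite{Am,AO,Ke}, we quote two ungraded results about surfaces, both stated in Theorem \ref{thm:quoted}. One is that $S(\tau)$ is rigid and Jacobi-finite. It is deduced in \cite{LF1} from the ungraded flip theorem, and only its statement is used here. The other is that cluster-tilting objects are connected by mutation, which \cite{ALP} also takes from the literature. No result of \cite{ALP} or \cite{AG} is assumed.

Several ideas come from earlier work. Hua and Zhou \cite[Theorem 5.2]{HZ} prove the uniqueness of rigid potentials by intersecting two open orbits, and Proposition \ref{prop:unique} is the same argument carried out in degree $1$. Casals \cite[Proposition 4.13]{Ca} makes right equivalences graded when the quiver has no parallel arrows. Rigid potentials already enter the derived classification in \cite{AO2}. Bucher and Yakimov \cite{BY} were able to avoid Gu's classification by choosing a special triangulation and extending a homeomorphism triangle by triangle. They use triangulations with the largest number of arrows. Starting from a double arrow instead makes the argument brief, and valid for all our surfaces other than discs, where it is not needed. Finally, Lemmas \ref{lem:shift} and \ref{lem:flip} adapt computations of \cite[Section 2]{AG}.

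Section \ref{sec:gradings} concerns graded quivers and rigid potentials. Section \ref{sec:weights} introduces weighted triangulations, and Section \ref{sec:flips} classifies their quivers up to mutation. The main theorem is deduced in Section \ref{sec:derived}. The ground field is $\CC$.

\section{Gradings and rigid potentials}\label{sec:gradings}

Here we fix the notation for graded mutation, and show that a rigid potential adds no information to its graded quiver.

\subsection{Mutation of graded quivers}

A \emph{graded quiver} is a finite quiver $Q$ without loops, with a map $d:Q_1\to\ZZ$. Its \emph{shift} by $r:Q_0\to\ZZ$ is obtained by adding $r(j)-r(i)$ to the degree of each arrow $i\to j$. Shifts preserve the degrees of cycles. We write $(Q,d)\approx(Q',d')$ if the two become isomorphic after a shift.

\begin{definition}[\cite{AO}]\label{def:mutation}
Let $Q$ have no $2$-cycles. The \emph{mutation} $\mu_k(Q,d)$ at a vertex $k$ is constructed in three steps.
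\begin{enumerate}
\item For each path $i\xrightarrow{b}k\xrightarrow{a}j$, add an arrow $i\to j$ of degree $d(a)+d(b)$.
\item Reverse each arrow $a$ starting at $k$ and give it degree $-d(a)$. Reverse each arrow $b$ ending at $k$ and give it degree $1-d(b)$.
\item Cancel $2$-cycles of degree $1$ until none is left.
\end{enumerate}
\end{definition}

The result of (3) depends only on the differences
\[
\#\{i\to j\text{ of degree }n\}-\#\{j\to i\text{ of degree }1-n\},
\]
so the order of cancellations is irrelevant. Mutation commutes with shifts. If we mutate twice at $k$, the two families of arrows added in (1) cancel each other, and we obtain the shift of $(Q,d)$ by $-1$ at $k$. We therefore get an equivalence relation on graded quivers without $2$-cycles by calling $(Q,d)$ and $(Q',d')$ \emph{mutation equivalent} when $(Q',d')\approx\mu_s(Q,d)$ for some sequence $s$ of vertices.

\subsection{Rigid potentials}

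We use the language of \cite{DWZ}. Let $\mm$ be the arrow ideal of the complete path algebra of $Q$. The Jacobian ideal $J(S)$ of a potential $S$ is the closed ideal generated by the cyclic derivatives $\partial_aS$, and $\Jac(Q,S)$ is the quotient by it. The potential is \emph{rigid} if every potential is cyclically equivalent to an element of $J(S)$.

\begin{definition}
A triple $(Q,S,d)$ is a \emph{good graded QP} if $Q$ has no $2$-cycles, $S$ is rigid and homogeneous of degree $1$, and $\Jac(Q,S)$ is finite-dimensional. We write $\Jac(Q,S,d)$ for this algebra with its grading.
\end{definition}

Mutation of quivers with potential preserves finite dimension and rigidity, and a reduced rigid quiver with potential has no $2$-cycles \cite[Corollaries 6.6 and 6.11, Proposition 8.1]{DWZ}. In particular, rigid potentials are non-degenerate. By \cite[Section 6]{AO}, the mutation of a potential of degree $1$ can be performed within potentials of degree $1$, using the degrees in Definition \ref{def:mutation}. Thus a good graded QP has mutations $\mu_s(Q,S,d)$ for all sequences $s$. They are good, and their graded quivers are $\mu_s(Q,d)$.

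\begin{proposition}\label{prop:unique}
If $(Q,S,d)$ and $(Q,S',d)$ are good graded QPs, then $\Jac(Q,S,d)$ and $\Jac(Q,S',d)$ are isomorphic graded algebras.
\end{proposition}

\begin{proof}
Choose $N\geq1$ with $\mm^N\subseteq J(S)\cap J(S')$. Let $V$ be the vector space with basis the cycles of degree $1$ and length at most $N$, taken up to rotation. For an arrow $a$, let $U_a$ be the span of the paths parallel to $a$ of degree $d(a)$ and length at most $N$. An element $g$ of $\prod_aU_a$ defines a degree preserving endomorphism $a\mapsto g_a$ of the complete path algebra. It is an automorphism when its linear part is invertible, and this defines a Zariski open subset $G$ of $\prod_aU_a$.

Consider the polynomial map $G\to V$ sending $g$ to $g(S)$ modulo $\mm^{N+1}$. Its differential at the identity is
\[
\prod_aU_a\longrightarrow V,\qquad (u_a)\longmapsto\sum_au_a\,\partial_aS.
\]
By rigidity, every cycle equals some $\sum_au_a\partial_aS$ up to rotation and modulo $\mm^{N+1}$, with $u_a$ parallel to $a$. Since $\partial_aS$ has degree $1-d(a)$, taking components of degree $1$ shows that the differential is onto. So the map is dominant, and its image contains a dense open subset of $V$.

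The same holds for $S'$, so the two images meet. Hence $g(S)$ and $g'(S')$ agree up to rotation and modulo $\mm^{N+1}$ for some $g,g'\in G$, and their cyclic derivatives agree modulo $\mm^N$. Their Jacobian ideals are $g(J(S))$ and $g'(J(S'))$ by \cite[Proposition 3.7]{DWZ}. Both contain $\mm^N$, so they are equal, and $g'^{-1}g$ induces the required isomorphism.
\end{proof}

\section{Triangulations and weights}\label{sec:weights}

This section attaches to a triangulation with weighted corners a function on closed curves and a graded quiver.

From now on $\surf$ is a connected oriented marked surface in the sense of \cite{FST}, with $\partial\Sigma\neq\varnothing$. As usual, the once-punctured monogon and the unpunctured discs with at most three marked points are excluded. Triangulations are ideal triangulations. Homeomorphisms preserve the orientation and the set $\MM$. When we say that $\Sigma$ is a disc, punctures are allowed.

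\subsection{Weights of closed curves}

The \emph{sides} of a triangulation $\tau$ are its arcs and the boundary segments. A corner of a triangle is written $x\to y$, where the side $y$ follows the side $x$ clockwise. A self-folded triangle, with loop $\ell$ and folded side $f$, has corners $\ell\to f$, $f\to f$ and $f\to\ell$.

\begin{definition}
A \emph{weighting} $d$ of $\tau$ assigns an integer to every corner, so that the sum is $1$ in each triangle and $1$ around each puncture.
\end{definition}

Weightings can be shifted by any integer function $r$ on the sides, by adding $r(y)-r(x)$ at each corner $x\to y$.

The space $\Sigma\setminus\MM$ deformation retracts onto the dual graph of $\tau$. So a non-contractible closed curve $\gamma$ in $\Sigma\setminus\MM$ is freely homotopic to a unique closed walk without backtracking in this graph. Each passage of the walk through a triangle cuts off one corner. Let $w_d(\gamma)$ be the sum of the weights of these corners, counted positively when the walk follows the direction of the corner and negatively otherwise. For contractible curves put $w_d(\gamma)=0$. Corners adjacent to a boundary segment never contribute.

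\begin{lemma}\label{lem:shift}
Two weightings $d$ and $e$ of $\tau$ satisfy $w_d=w_e$ if and only if they differ by a shift. If $\Sigma$ is a disc, this is always the case.
\end{lemma}

\begin{proof}
In each triangle, take the smaller triangle spanned by the midpoints of the sides. Their union is a deformation retract of $\Sigma\setminus\MM$. It is a cell complex whose vertices, edges and faces correspond to the sides, corners and triangles of $\tau$. The difference $e-d$ is a $1$-cocycle on this complex, with value $w_e(\gamma)-w_d(\gamma)$ on $\gamma$. It is a coboundary exactly when all these values vanish. If $\Sigma$ is a disc, then $H_1(\Sigma\setminus\MM)$ is generated by the loops around the punctures, on which $e-d$ vanishes.
\end{proof}

\subsection{Weighted flips}

Let $k$ be an arc which is not a folded side. It is the diagonal of a quadrilateral with sides $x_1,y_1,x_2,y_2$ in clockwise order, some of which may be equal. Name the weights in its two triangles by
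\begin{equation}\label{eq:before}
k\xrightarrow{\ a_s\ }x_s\xrightarrow{\ c_s\ }y_s\xrightarrow{\ b_s\ }k\qquad(s=1,2).
\end{equation}
To obtain $\flip_k(\tau,d)$, flip $k$, call the new arc $k$ again, and give the two new triangles the weights
\begin{equation}\label{eq:after}
k\xrightarrow{\ 1-b_s\ }y_s\xrightarrow{\ b_s+a_t\ }x_t\xrightarrow{\ -a_t\ }k\qquad(\{s,t\}=\{1,2\}).
\end{equation}
All other weights are kept.
\[
\begin{tikzpicture}[scale=0.95,every node/.style={font=\scriptsize}]
\draw (0,2)--node[above right]{$x_1$}(2,0)--node[below right]{$y_1$}(0,-2)
 --node[below left]{$x_2$}(-2,0)--node[above left]{$y_2$}(0,2);
\draw (0,2)--node[fill=white]{$k$}(0,-2);
\node at (0.27,1.35){$a_1$};\node at (1.5,0){$c_1$};\node at (0.27,-1.35){$b_1$};
\node at (-0.27,-1.35){$a_2$};\node at (-1.5,0){$c_2$};\node at (-0.27,1.35){$b_2$};
\draw[->] (2.5,0)--node[above]{$\flip_k$}(3.5,0);
\begin{scope}[xshift=6cm]
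\draw (0,2)--node[above right]{$x_1$}(2,0)--node[below right]{$y_1$}(0,-2)
 --node[below left]{$x_2$}(-2,0)--node[above left]{$y_2$}(0,2);
\draw (-2,0)--node[fill=white]{$k$}(2,0);
\node at (0,1.2){$b_2+a_1$};\node at (0,-1.2){$b_1+a_2$};
\node at (-1.1,0.22){$1-b_2$};\node at (1.25,0.22){$-a_1$};
\node at (1.1,-0.22){$1-b_1$};\node at (-1.25,-0.22){$-a_2$};
\end{scope}
\end{tikzpicture}
\]
Flipping twice replaces $(a_s,c_s,b_s)$ by $(a_s+1,c_s,b_s-1)$, which is a shift at $k$.

\begin{lemma}\label{lem:flip}
If $(\sigma,e)=\flip_k(\tau,d)$, then $e$ is a weighting and $w_e=w_d$.
\end{lemma}

\begin{proof}
The new triangles have sum $1$. A passage through the quadrilateral contributes the same amount in \eqref{eq:before} and in \eqref{eq:after}. This amount is $c_s=1-a_s-b_s$ from $x_s$ to $y_s$, it is $b_s+a_t$ from $y_s$ to $x_t$, it is $a_2-a_1$ from $x_1$ to $x_2$, and it is $b_1-b_2$ from $y_1$ to $y_2$. So $w_e=w_d$. Applied to the loop around a puncture, this shows that the sum there is still $1$.
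\end{proof}

\subsection{The graded quiver $Q(\tau,d)$}

Call a triangle \emph{ordinary} if it is not self-folded. For a side $x$ of an ordinary triangle, put
\[
[x]=\begin{cases}
\varnothing&\text{if $x$ is a boundary segment,}\\
\{x,f\}&\text{if $x$ is the loop of a self-folded triangle with folded side $f$,}\\
\{x\}&\text{if $x$ lies in two ordinary triangles.}
\end{cases}
\]
The non-empty sets $[x]$ partition $\tau$. The graded quiver $\widehat Q(\tau,d)$ has vertex set $\tau$. Each corner $x\to y$ of an ordinary triangle gives it one arrow from each element of $[x]$ to each element of $[y]$, whose degree is the weight of the corner.

A $2$-cycle comes from corners $x\to y$ and $y\to x$ of two ordinary triangles glued along $x$ and $y$. Since $\Sigma$ is oriented, these two corners surround a puncture of valency $2$, so the $2$-cycle has degree $1$. We call such corners \emph{hidden}. Cancelling all $2$-cycles gives a graded quiver $Q(\tau,d)$, whose underlying quiver is the quiver $Q(\tau)$ of \cite[Definition 4.1]{FST}. Shifting $d$ shifts $Q(\tau,d)$.

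\begin{remark}\label{rem:basic}
We will use two simple observations.
\begin{enumerate}
\item Exchanging the two arcs of a self-folded triangle is an automorphism of the graded quiver $Q(\tau,d)$.
\item Two triangles never share three sides, because $\partial\Sigma\neq\varnothing$. In particular, a triangle has at most one hidden corner.
\end{enumerate}
\end{remark}

\section{Flips, mutations and homeomorphisms}\label{sec:flips}

The goal of this section is the combinatorial form of the main theorem.

\begin{theorem}\label{thm:comb}
Let $(\tau,d)$ and $(\tau',d')$ be weighted triangulations of $\surf$. Then $Q(\tau,d)$ and $Q(\tau',d')$ are mutation equivalent if and only if $w_d=w_{d'}\circ\Phi$ for some homeomorphism $\Phi$. If $\Sigma$ is a disc, then $w_d=w_{d'}$.
\end{theorem}

\subsection{The mutation class of $Q(\tau,d)$}

\begin{lemma}\label{lem:flipmut}
If $k$ is not a folded side, then $Q(\flip_k(\tau,d))$ is a shift of $\mu_kQ(\tau,d)$.
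\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:before} and \eqref{eq:after}.

\emph{Case 1: no $x_s$ equals a $y_t$.} Both triangles are ordinary, before and after the flip, and no $2$-cycle passes through $k$. Apply steps (1) and (2) of Definition \ref{def:mutation} to $\widehat Q(\tau,d)$. For all $s,t\in\{1,2\}$ this adds arrows of degree $b_s+a_t$ from $[y_s]$ to $[x_t]$. Those with $s=t$ cancel the arrows given by the corner $x_s\to y_s$ of weight $c_s$. What remains is $\widehat Q(\flip_k(\tau,d))$.

\emph{Case 2: $y_1=x_2$ or $y_2=x_1$.} By symmetry, assume that $y_1=x_2=j$. Then $k,j,x_1,y_2$ are distinct. The two corners between $j$ and $k$ are hidden, so $b_1+a_2=1$. After mutation at $k$, the arrows contributed by the quadrilateral are
\[
[x_1]\xrightarrow{-a_1}k\xrightarrow{1-b_2}[y_2],\qquad
[x_1]\xrightarrow{c_1}j\xrightarrow{c_2}[y_2],\qquad
[y_2]\xrightarrow{b_2+a_1}[x_1].
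\]
After the flip, $k$ is the loop around the folded side $j$. So \eqref{eq:after} gives the same arrows, except that those at $j$ have degrees $-a_1$ and $1-b_2$. Since $c_1+c_2=1-a_1-b_2$, the difference is a shift at $j$.

\emph{Case 3: $x_s=y_s$ for some $s$.} Then $\flip_k(\tau,d)$ falls under Case 2. The claim follows because $\flip_k$ and $\mu_k$ are involutions up to shifts.
\end{proof}

\begin{corollary}\label{cor:class}
Let $(\tau,d)$ be a weighted triangulation.
\begin{enumerate}
\item Every triangulation $\sigma$ has a weighting $e$ with $w_e=w_d$.
\item Up to $\approx$, the graded quivers mutation equivalent to $Q(\tau,d)$ are exactly the $Q(\sigma,e)$ with $w_e=w_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Any two triangulations are joined by flips \cite[Proposition 3.8]{FST}. By Lemmas \ref{lem:flip} and \ref{lem:flipmut}, flipping from $\tau$ to $\sigma$ gives a weighting $e$ as in (1), with $Q(\sigma,e)$ mutation equivalent to $Q(\tau,d)$. By Lemma \ref{lem:shift}, every other weighting as in (1) is a shift of it.

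It remains to see that the family in (2) is closed under mutation. At an arc which is not a folded side, use Lemmas \ref{lem:flip} and \ref{lem:flipmut} again. The mutation at a folded side is isomorphic to the mutation at the enclosing loop, by Remark \ref{rem:basic}(1).
\end{proof}

\subsection{Recovering a triangulation from a double arrow}

\begin{proposition}\label{prop:rebuild}
If $\Sigma$ is not a disc, it has a triangulation $\tau_0$ with the following property. Whenever $d$ is a weighting of $\tau_0$ and $(\sigma,e)$ is a weighted triangulation of $\surf$ with $Q(\tau_0,d)\approx Q(\sigma,e)$, there is a homeomorphism $\Phi$ with $w_d=w_e\circ\Phi$.
\end{proposition}

\begin{proof}
Let $\mathbb A$ be the unpunctured annulus with one marked point on each boundary circle. It is obtained by gluing two triangles with clockwise sides $(i,j,z)$ and $(i,j,z')$ along $i$ and $j$, and all its triangulations have this form. If $\surf=\mathbb A$, an isomorphism of quivers matches the two arrows, hence the two triangles, and this defines $\Phi$. From now on assume $\surf\neq\mathbb A$.

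The \emph{label} of an ordinary triangle with clockwise sides $(x,y,z)$ is the cyclically ordered triple $([x],[y],[z])$. Distinct triangles of a triangulation have distinct labels. Otherwise they would share all their arcs and make up the whole surface, which would be a square, or $\mathbb A$, or closed.

\smallskip
\emph{Step 1: the choice of $\tau_0$.} Since $\Sigma$ has positive genus or at least two boundary components, it contains a simple closed curve, not contractible in $\Sigma$, which some arc crosses exactly once. Thicken the curve to a thin annulus, and drag one point of each of its boundary circles along the arc to a marked point. This places a triangulated copy of $\mathbb A$ in $\Sigma$, whose two vertices may coincide. Its bounding loops are not contractible in $\Sigma$. So each can be taken to be a boundary segment or an arc, and neither encloses a self-folded triangle. Complete this to a triangulation $\tau_0$. It has labels $(\{i\},\{j\},Z)$ and $(\{i\},\{j\},Z')$ with $|Z|,|Z'|\leq1$.

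\smallskip
\emph{Step 2: one common label.} Identify the arcs of $\sigma$ and $\tau_0$ through the given isomorphism of quivers. For a vertex $x$, let $B_x$ be the function $y\mapsto\#\{x\to y\}-\#\{y\to x\}$. It is not affected by cancelling $2$-cycles. Hence, in either triangulation, if $x$ lies in two ordinary triangles with labels $(\{x\},X,Y)$ and $(\{x\},X',Y')$, then
\begin{equation}\label{eq:row}
B_x=\mathbf 1_X-\mathbf 1_Y+\mathbf 1_{X'}-\mathbf 1_{Y'}.
\end{equation}
The two arrows $i\to j$ must come from two triangles of $\sigma$, with labels $(\{i\},\{j\},Y)$ and $(\{i\},\{j\},Y')$. By \eqref{eq:row} we have $\mathbf 1_Y+\mathbf 1_{Y'}=\mathbf 1_Z+\mathbf 1_{Z'}$. If one of $Y,Y'$ had two elements, the other would be empty. Then $\Sigma$ would be an annulus with one boundary circle capped by a self-folded triangle, that is, a disc. So $|Y|,|Y'|\leq1$, whence $\{Y,Y'\}=\{Z,Z'\}$. Thus $\sigma$ and $\tau_0$ have a label in common.

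\smallskip
\emph{Step 3: the homeomorphism.} Let $(\{x\},X,Y)$ be a common label. By \eqref{eq:row} it determines $\mathbf 1_{X'}-\mathbf 1_{Y'}$, hence the disjoint sets $X'$ and $Y'$. So the triangles on the other side of $x$ also have a common label. In each triangulation the ordinary triangles are connected through such arcs $x$. Therefore $\tau_0$ and $\sigma$ have the same labels. The labels tell us how to build the surface: glue ordinary triangles along equal singletons, and attach a self-folded triangle along each two-element set. Matching the triangles thus gives a homeomorphism $\Phi$ with $\Phi(\tau_0)=\sigma$.

\smallskip
\emph{Step 4: the weights.} By Remark \ref{rem:basic}(1), we may assume that the given isomorphism agrees with $\Phi$ on all arcs. Pull $e$ back along $\Phi$, so that $d$ and $e$ are both weightings of $\tau_0$. We must prove that $w_d=w_e$. After shifting $d$, we know that for any non-folded arcs $x$ and $y$, the arrows $x\to y$ of $Q(\tau_0)$ have the same total degree for $d$ and for $e$.

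Consider a corner between arcs $x$ and $y$ in an ordinary triangle. If it is the only corner between $x$ and $y$, then $d$ and $e$ agree on it. Otherwise there are two such corners, in triangles with third sides $z\neq z'$. They form a double arrow or they are hidden, and in both cases their total weight is the same for $d$ and $e$. One of $z,z'$, say $z$, is an arc, since $\surf$ is neither $\mathbb A$ nor a once-punctured digon. There is only one corner between $z$ and $x$, and only one between $z$ and $y$. So $d$ and $e$ agree on two corners of the triangle with sides $x,y,z$, hence on the third, and hence on both corners between $x$ and $y$.

In a self-folded triangle the weights are $n,1,-n$ for some $n$. A shift at the folded side makes $d$ and $e$ agree there, and affects no other triangle. Now $d$ and $e$ agree on all corners between arcs, so $w_d=w_e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comb}}

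Suppose that $w_d=w_{d'}\circ\Phi$, and let $(\sigma,e)$ be the pullback of $(\tau',d')$ along $\Phi$. Then $Q(\sigma,e)\cong Q(\tau',d')$ and $w_e=w_d$. So the quivers are mutation equivalent by Corollary \ref{cor:class}(2).

If $\Sigma$ is a disc, then $w_d=w_{d'}$ by Corollary \ref{cor:class}(1) and Lemma \ref{lem:shift}. Suppose finally that $\Sigma$ is not a disc and that the quivers are mutation equivalent. By Corollary \ref{cor:class}, the triangulation $\tau_0$ has a weighting $d_0$ with $w_{d_0}=w_d$, and $Q(\tau_0,d_0)$ is mutation equivalent to $Q(\tau',d')$. By the same corollary, $Q(\tau_0,d_0)\approx Q(\sigma,e)$ for some $(\sigma,e)$ with $w_e=w_{d'}$. Proposition \ref{prop:rebuild} now provides $\Phi$. \qed

\section{Derived equivalence of surface cut algebras}\label{sec:derived}

We now relate derived equivalence to mutation equivalence of graded quivers, and check that surface cut algebras satisfy the required hypotheses.

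\subsection{From graded quivers to derived categories}

Let $(Q,S,d)$ be a good graded QP with degrees in $\{0,1\}$, and let $\Lambda$ be the degree zero part of $\Jac(Q,S,d)$. It is presented by the arrows of degree $0$ and the relations $\partial_aS$ with $d(a)=1$. Following \cite[Definition 3.2]{HI}, we call $d$ \emph{algebraic} if these relations form a minimal set and $\Lambda$ has global dimension at most $2$.

Assume that $d$ is algebraic. Let $\Se$ be the Serre functor of $\Db(\Lambda)$ composed with $[-2]$. Every $T\in\Db(\Lambda)$ has a graded algebra
\[
E(T)=\bigoplus_{p\in\ZZ}\Hom_{\Db(\Lambda)}(T,\Se^{-p}T).
\]
We use the following general results.
\begin{enumerate}
\item[(A)] The algebra $\Lambda$ is $\tau_2$-finite, and $E(\Lambda)\cong\Jac(Q,S,d)$ as graded algebras. The cluster category $\mathcal C$ of $\Lambda$ is equivalent to that of $(Q,S)$. See \cite[Theorems 6.10 and 6.12]{Ke} and \cite[Propositions 2.2 and 3.3]{HI}.
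\item[(B)] The natural functor $\pi:\Db(\Lambda)\to\mathcal C$ induces a full embedding of the orbit category $\Db(\Lambda)/\Se$. If $T$ is a tilting complex whose endomorphism algebra has global dimension at most $2$, then $\pi T$ is cluster-tilting. See \cite[Theorem 4.10]{Am} and \cite[Section 2]{AO}.
\item[(C)] For each sequence $s$ of vertices, the mutation $\mu_s(\pi\Lambda)$ has a lift $\mu_s\Lambda\in\Db(\Lambda)$ with $E(\mu_s\Lambda)\cong\Jac(\mu_s(Q,S,d))$ as graded algebras, indecomposable summands corresponding to vertices \cite[Section 6]{AO}.
\item[(D)] Let $\Lambda'$ be $\tau_2$-finite of global dimension at most $2$. If $\pi T$ is cluster-tilting and $E(T)\cong E(\Lambda')$ as graded algebras, then $\Db(\Lambda')\simeq\Db(\Lambda)$. This is the recognition theorem \cite[Proposition 3.1 and Theorem 3.5]{AO}, applied to $\operatorname{add}\{\Se^pT\mid p\in\ZZ\}$.
\end{enumerate}

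\begin{proposition}\label{prop:derived}
Let $(Q,S,d)$ and $(Q',S',d')$ be good graded QPs with $d$ and $d'$ algebraic, and let $\Lambda$ and $\Lambda'$ be their degree zero algebras. If $(Q,d)$ and $(Q',d')$ are mutation equivalent, then $\Db(\Lambda)\simeq\Db(\Lambda')$. The converse holds if the basic cluster-tilting objects of $\mathcal C$ are connected by mutations.
\end{proposition}

\begin{proof}
Applying powers of $\Se$ to the indecomposable summands of $\mu_s\Lambda$ does not change its image in $\mathcal C$. It changes the grading of $E(\mu_s\Lambda)$ by a shift, and every shift arises in this way.

Suppose that $(Q',d')\approx\mu_s(Q,d)$. By (C) and the previous paragraph, there is a lift $T$ of $\mu_s(\pi\Lambda)$ with $E(T)\cong\Jac(Q',S'',d')$ for some good graded QP $(Q',S'',d')$. Proposition \ref{prop:unique} and (A) give $E(T)\cong\Jac(Q',S',d')\cong E(\Lambda')$. We conclude by (D).

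Conversely, let $T\in\Db(\Lambda)$ be the image of $\Lambda'$ under a triangle equivalence. Equivalences commute with Serre functors, so $E(T)\cong\Jac(Q',S',d')$. By (B), $\pi T$ is a basic cluster-tilting object, so $\pi T\cong\pi(\mu_s\Lambda)$ for some $s$. This is an isomorphism in the orbit category, and hence the indecomposable summands of $T$ and $\mu_s\Lambda$ agree up to powers of $\Se$. Therefore $\Jac(Q',S',d')$ is isomorphic to $\Jac(\mu_s(Q,S,d))$ with a shifted grading. Each of these algebras $R$ determines its graded quiver, through the graded bimodule $\rad R/\rad^2R$ over $R/\rad R$. Thus $(Q',d')\approx\mu_s(Q,d)$.
\end{proof}

\subsection{Cuts as weightings}

Let $\tau$ be a valency $\geq2$-triangulation. It has no self-folded triangles, so the arrows of $Q(\tau)$ are the non-hidden corners between arcs. Call a triangle \emph{internal} if its three sides are arcs. The potential $S(\tau)$ of \cite[Definition 23]{LF1} is obtained from the cycles of the internal triangles and of the punctures by eliminating the hidden corners. It is a linear combination, with non-zero coefficients, of the following \emph{terms}:
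\begin{itemize}
\item a \emph{triangle term} for each internal triangle without hidden corner;
\item a \emph{puncture term}, the cycle around $p$, for each puncture $p$ of valency $\geq3$;
\item a \emph{digon term} for each puncture of valency $2$ whose two triangles are internal, namely the $4$-cycle formed by their non-hidden corners.
\end{itemize}

\begin{theorem}\label{thm:quoted}
For a surface with non-empty boundary, the following hold.
\begin{enumerate}
\item \cite[Theorems 31 and 36]{LF1} The potential $S(\tau)$ is rigid, and its Jacobian algebra is finite-dimensional.
\item \cite{QZ}, \cite[Corollary 1.4]{Yu} The basic cluster-tilting objects of the cluster category of $(Q(\tau),S(\tau))$ are connected by mutations.
\end{enumerate}
\end{theorem}

In particular $(Q(\tau),S(\tau),d)$ is a good graded QP for every admissible cut $d$.

Such a cut extends to a weighting of $\tau$, as follows. At each puncture of valency $2$, give the two hidden corners weights of sum $1$, in such a way that each adjacent internal triangle has sum $1$. If both triangles are internal, this is possible because the digon term has degree $1$. In the triangles with a boundary side, use the corners adjacent to that side to make the sum $1$. We denote this weighting by $d$ as well. Then $Q(\tau,d)=(Q(\tau),d)$, the function $w_d$ does not depend on the choices, and
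\begin{equation}\label{eq:eval}
d(\overline\gamma^\tau)=w_d(\gamma).
\end{equation}

\begin{remark}
In \cite[Section 3]{ALP}, the chain $\overline\gamma^\tau$ is the signed sum of the corners cut off by $\gamma$, with each hidden corner replaced by the parallel path of length two in the opposite triangle. The corner and the path have the same weight, which gives \eqref{eq:eval}. If the opposite triangle has a boundary side, that path is not in the quiver, and we take \eqref{eq:eval} as the definition. This amounts to giving degree $1$ to the unreduced potential.
\end{remark}

\subsection{Minimal relations}

Up to homeomorphism, the twice-punctured monogon has only one valency $\geq2$-triangulation. Its triangles have clockwise sides
\begin{equation}\label{eq:three}
(k,i,j),\qquad(i,l,j),\qquad(l,k,m),
\end{equation}
where $m$ is the boundary segment. The terms of its potential are $k\to i\to l\to k$ and $k\to i\to l\to j\to k$. It has four admissible cuts. The \emph{exceptional} ones are the two with $d(l\to k)=1$, which also cut $l\to j$ or $j\to k$.

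\begin{lemma}\label{lem:minimal}
Let $d$ be an admissible cut of a valency $\geq2$-triangulation $\tau$ of $\surf$. If $(\tau,d)$ is not exceptional, then the relations $\rho_a=\partial_aS(\tau)$ with $d(a)=1$ form a minimal set.
\end{lemma}

\begin{proof}
Removing the unique arrow of degree $1$ from a term $t$ leaves a path $u_t$ of length at least $2$. The relation $\rho_a$ is a combination, with non-zero coefficients, of the $u_t$ such that $t$ contains $a$. It suffices to find for each $a$ a continuous linear form which is non-zero on $\rho_a$, but vanishes on the other relations and on all products $p\rho_bp'$ with paths $p,p'$ not both trivial.

A path of length two is either a \emph{hook}, made of two corners of one triangle, or a \emph{turn}, made of two consecutive corners around a marked point. Triangle terms contain only hooks, puncture terms contain only turns, and in digon terms the two alternate. A hook lies in at most one term. A turn lies in at most one puncture term and at most one digon term. For a digon term $t$, the path $u_t$ contains exactly one hook and one turn. Consequently, if $u_s$ is a subpath of $u_t$ with $s\neq t$, then $t$ is a digon term and $u_s$ is its turn, which goes around a puncture of valency $3$.

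Fix $a$, and choose a term $t$ containing it. If $u_t$ contains no other $u_s$, the coefficient of $u_t$ is the required form. Otherwise write $t=(k\to i\to l\to j\to k)$, where $u_t$ is the turn $v=(k\to i\to l)$ prolonged by one arrow, and $v$ is closed up by a corner $c:l\to k$ of degree $1$. The three triangles involved are as in \eqref{eq:three}. Since $(\tau,d)$ is not exceptional, $m$ is an arc.

The four corners $m\to l\to j\to k\to m$ lie at one marked point $q$, which is therefore not a puncture of valency $\leq3$. Hence $(l,k,m)$ gives a triangle term, and
\[
\rho_c=\lambda v+\lambda'h,\qquad h=(k\to m\to l),\qquad\lambda\lambda'\neq0.
\]
Let $u'$ be obtained from $u_t$ by replacing $v$ with $h$. It contains the hook $h$ and a turn around $q$, so $h$ is its only subpath of the form $u_s$. The only products $p\rho_bp'$ involving $u_t$ or $u'$ are thus $\rho_a$ itself, and $\rho_c$ prolonged by one arrow. The form
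\[
\lambda'\cdot(\text{coefficient of }u_t)-\lambda\cdot(\text{coefficient of }u')
\]
is non-zero on the first and vanishes on the second.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\surf$ have non-empty boundary. Let $d$ and $d'$ be admissible cuts of valency $\geq2$-triangulations $\tau$ and $\tau'$, such that $\Lambda=\Lambda(\tau,d)$ and $\Lambda'=\Lambda(\tau',d')$ have global dimension at most $2$. Consider the conditions:
\begin{enumerate}
\item the triangulated categories $\Db(\Lambda)$ and $\Db(\Lambda')$ are equivalent;
\item some orientation preserving homeomorphism $\Phi$ of $\surf$ satisfies $d(\overline{\gamma}^\tau)=d'(\overline{\Phi(\gamma)}^{\tau'})$ for all closed curves $\gamma$.
\end{enumerate}
If exactly one of $(\tau,d)$ and $(\tau',d')$ is exceptional, then (2) is true and (1) is false. In all other cases (1) and (2) are equivalent.
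\end{theorem}

\begin{proof}
Suppose first that neither pair is exceptional. Both graded QPs are good by Theorem \ref{thm:quoted}(1), and both cuts are algebraic by Lemma \ref{lem:minimal}. By Proposition \ref{prop:derived} and Theorem \ref{thm:quoted}(2), condition (1) holds if and only if $Q(\tau,d)$ and $Q(\tau',d')$ are mutation equivalent. By Theorem \ref{thm:comb} and \eqref{eq:eval}, this is equivalent to (2).

Now let $\surf$ be the twice-punctured monogon. It is a disc, so (2) always holds by Theorem \ref{thm:comb}. In the notation of \eqref{eq:three}, the two exceptional algebras have quivers
\[
k\to i\to l\to j\qquad\text{and}\qquad j\to k\to i\to l.
\]
In both, the ideal is generated by the path $k\to i\to l$, since the second cyclic derivative is a multiple of it. They have global dimension $2$. They are gentle algebras whose quivers are trees, so both are derived equivalent to a path algebra of type $A_4$ \cite{AH}. The non-exceptional algebras are derived equivalent to each other by the first paragraph.

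It remains to separate the two classes. Let $\Lambda$ be given by cutting $l\to k$ and $j\to k$, and $\Lambda'$ by cutting $k\to i$. After a change of the generator $l\to k$, the only relation of $\Lambda'$ is the path $i\to l\to k$, so $\Lambda'$ has global dimension $2$. Counting arrows and relations gives the antisymmetrized Euler forms. In the basis of simple modules ordered as $k,i,l,j$, and up to sign, they are
\[
\begin{pmatrix}0&1&-1&0\\-1&0&1&0\\1&-1&0&1\\0&0&-1&0\end{pmatrix}\ \text{for }\Lambda,
\qquad
\begin{pmatrix}0&1&-1&-1\\-1&0&1&0\\1&-1&0&1\\1&0&-1&0\end{pmatrix}\ \text{for }\Lambda'.
\]
Their determinants are $1$ and $0$. A triangle equivalence preserves the Euler form, so $\Lambda$ and $\Lambda'$ are not derived equivalent.
\end{proof}

\begin{corollary}
The surface cut algebras of a polygon with any number of punctures form a single derived equivalence class, except for the twice-punctured monogon, where they form two.
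\end{corollary}

\end{document}
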